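\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\diff}{\Omega^1_{\mathrm{nc}}}
\newcommand{\env}{\mathrm{e}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\fps}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DDer}{\mathbb{D}er}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
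\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\can}{can}

\title{Symplectic Fock wheelgebras and the converse of the Kontsevich--Rosenberg principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. Fern\'andez and E. Herscovich proved that, for a smooth algebra $B$, a bisymplectic form on $B$ makes the Fock wheelgebra $\Fock(B)$ symplectic, and that a symplectic structure on $\Fock(B)$ induces one on every representation scheme of $B$. We remove the smoothness hypothesis from both implications, and we reverse both of them. For an arbitrary algebra $B$, we show that $\Fock(B)$ is symplectic if and only if $B$ is bisymplectic. If $B$ is finitely generated, smooth and residually finite dimensional, we show that a closed noncommutative $2$-form is bisymplectic as soon as it is symplectic on all representation schemes. None of these three hypotheses can be omitted. The proof rests on a Nullstellensatz for tensor products of two smooth algebras.
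\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Pointwise and global non-degeneracy.}
A square matrix of regular functions on an affine variety is invertible as soon as it is invertible at every point. For this reason, the non-degeneracy of a $2$-form can be defined either on vector fields or on tangent spaces. For an associative algebra $B$, the role of points is played by finite dimensional representations, and the two definitions are no longer obviously equivalent. The inverses that exist in each dimension might become more and more complicated as the dimension grows.

\medskip
\noindent\textbf{Three notions of symplectic structure.}
The global definition is that of a bisymplectic form, due to W. Crawley-Boevey, P. Etingof and V. Ginzburg \cite{CBEG}. The pointwise one is suggested by the Kontsevich--Rosenberg principle \cite{KR}, and it involves the representation schemes $\Rep(B,V)$. Between them lie the wheelsymplectic forms of D. Fern\'andez and E. Herscovich \cite{FH}, which live on the Fock wheelgebra $\Fock(B)$ of Ginzburg and T. Schedler \cite{GS} and may contain products of traces. We thus have three conditions on $B$:
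\begin{itemize}
\item[(a)] $B$ has a bisymplectic form;
\item[(b)] $\Fock(B)$ has a wheelsymplectic form;
\item[(c)] some closed $2$-form on $\Fock(B)$ induces a symplectic form on every $\Rep(B,V)$.
\end{itemize}
The main symplectic results of \cite{FH}, Thms. 6.17 and 7.10, give (a) $\Rightarrow$ (b) $\Rightarrow$ (c) for smooth algebras. That a bisymplectic form on a smooth algebra is symplectic on representation schemes goes back to \cite{CBEG}, Thm. 6.4.3. The purpose of this article is to prove the reverse implications.

\medskip
\noindent\textbf{Symplectic Fock wheelgebras.}
Our first main result, Theorem \ref{thm:fock}, states that
\[
\text{(a)}\Longleftrightarrow\text{(b)}\Longrightarrow\text{(c)}\qquad\text{for every algebra $B$.}
\]
It follows from an exact criterion for the non-degeneracy of an arbitrary $2$-form on $\Fock(B)$ (Proposition \ref{prop:criterion}). Smoothness turns out to be a consequence of (a) and of (b), by the usual dualizability argument.

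\medskip
\noindent\textbf{The converse of the Kontsevich--Rosenberg principle.}
The remaining implication is much harder. Our second main result, contained in Theorems \ref{thm:converse} and \ref{thm:converse-wheel}, states that
\[
\text{(a)}\Longleftrightarrow\text{(b)}\Longleftrightarrow\text{(c)}
\]
whenever $B$ is finitely generated, smooth and residually finite dimensional. This class contains the path algebras of finite quivers, the coordinate rings of smooth affine curves and the group algebras of finitely generated virtually free groups. For these algebras the equivalence also holds for each individual closed form in $\DR^2B$, and Examples \ref{ex:rfd}--\ref{ex:smooth} show that this fails if any one of the three hypotheses is dropped. Corollary \ref{cor:general} gives the exact statement for all finitely generated smooth algebras. As an application, Kontsevich's symplectic forms on a free algebra of finite rank at least two are automatically bisymplectic (Corollary \ref{cor:kontsevich}).

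\medskip
\noindent\textbf{A Nullstellensatz.}
Since bi-nondegeneracy concerns bimodules, we need to detect invertibility over $B\otimes B^{\mathrm{op}}$. Theorem \ref{thm:null} shows that, for two algebras $A$ and $A'$ in the above class, a morphism of finitely generated projective $A\otimes A'$-modules is invertible if it is so in all finite dimensional representations. To prove it, we bound the degree of the inverse over $D\otimes A$ independently of the division algebra $D$, and we approximate $A'$ by matrices of a fixed size over division algebras.

\medskip
\noindent\textbf{Related work.}
N. Safonkin \cite{Sa1} reverses the Kontsevich--Rosenberg principle for algebraic structures defined by identities, which can be tested on representation schemes. The difficulty in our setting is different, since one has to produce an inverse. In \cite{Sa2}, he decomposes a wheeled Poisson bracket into two coupled double brackets, and \eqref{eq:decomp} below is the analogous decomposition for forms.

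Theorem \ref{thm:null} has precursors for free algebras. I. Klep and J. Vol\v{c}i\v{c} \cite{KV} proved that an everywhere defined noncommutative rational function is a polynomial. M. Augat \cite{Au} proved that the Jacobian matrix of an injective free polynomial map is invertible over a tensor product of two free algebras. Their methods use realizations of rational functions and the free skew field. In their place we use degree estimates in the spirit of P. Cohn's weak algorithm \cite{Co}, and formal deformations in the spirit of J. Cuntz and D. Quillen \cite{CQ}.

\medskip
\noindent\textbf{Layout of the article.}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:fock} deals with Fock wheelgebras. Section \ref{sec:null}, which does not use wheelgebras, contains the Nullstellensatz. In Section \ref{sec:converse} we apply it to representation schemes and give the counterexamples.

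\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We work over a field $\kk$ of characteristic zero, with algebraic closure $\kb$. Algebras, morphisms and modules are unitary, and $\otimes=\otimes_\kk$. We write $B^\env=B\otimes B^{\mathrm{op}}$ and $B_\cyc=B/[B,B]$. We give $B\otimes B$ the outer bimodule structure, and we use Sweedler's notation $\xi=\xi'\otimes\xi''$.

As usual, $\diff B$ is the kernel of the multiplication $B\otimes B\to B$, with $\du b=b\otimes1-1\otimes b$, and $\DR^\bullet B$ is the Karoubi--de Rham complex. A derivation $\theta\in\Der(B,M)$ corresponds to a bimodule morphism $i_\theta\colon\diff B\to M$, and $\DDer B=\Der(B,B\otimes B)$. Following \cite{FH}, we call $B$ \textbf{smooth} if $\diff B$ is a finitely generated projective bimodule. We call $B$ \textbf{residually finite dimensional} if its ideals of finite codimension have zero intersection.

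\subsection{Contraction with a noncommutative 2-form}

Let $C\neq0$ be a commutative algebra and let $\omega\in C\otimes\DR^2B$. Write $\omega=\sum_qc_q\,\beta_q\gamma_q$, with $c_q\in C$ and $\beta_q,\gamma_q\in\diff B$. For any $B^\env\otimes C$-module $M$, contraction with $\omega$ is the map
\begin{equation}\label{eq:flat}
\omega^\flat_M\colon\Der(B,M)\longrightarrow\diff B\otimes_{B^\env}M,\qquad
\theta\longmapsto\sum_qc_q\big(\gamma_q\otimes i_\theta\beta_q-\beta_q\otimes i_\theta\gamma_q\big).
\end{equation}
It depends only on $\omega$, and it is natural in $M$. We say that $\omega$ is \textbf{bi-nondegenerate} if $\omega^\flat_M$ is bijective for $M=B\otimes B\otimes C$. For $C=\kk$ this map is the reduced contraction $\iota(\omega)\colon\DDer B\to\diff B$ of \cite{CBEG}. A form $\omega\in\DR^2B$ is \textbf{bisymplectic} if it is closed and bi-nondegenerate.

\begin{lemma}\label{lem:smooth}
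Let $\omega\in C\otimes\DR^2B$.
\begin{enumerate}
\item If $\omega^\flat_{B\otimes B\otimes C}$ is surjective, then $\diff B$ is finitely generated.
\item If $\omega$ is bi-nondegenerate, then $B$ is smooth and $\omega^\flat_M$ is bijective for every $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:flat}, the map $\omega^\flat_M$ factors through a finite direct sum of copies of $M$, naturally in $M$. Take for $M$ the free module of rank one over $\Lambda=B^\env\otimes C$. Then both factors are right $\Lambda$-linear, and the target is $\diff B\otimes C$. If the composite is surjective, then the $\beta_q$ and $\gamma_q$ generate $\diff B\otimes C$ over $\Lambda$, so they generate $\diff B$ over $B^\env$.

If the composite is bijective, then $\diff B\otimes C$ is a direct summand of a free $\Lambda$-module. It is therefore projective over $B^\env$, and so is its direct summand $\diff B$. Thus $B$ is smooth. The source and the target of \eqref{eq:flat} now commute with colimits in $M$, and the last claim follows by taking a free presentation of $M$.
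\end{proof}

\subsection{Forms on the Fock wheelgebra}

Set $R=\Sym(B_\cyc)$. The space $\Fock(B)(n)\cong B^{\otimes n}\otimes\kk\mathbb{S}_n\otimes R$ is spanned by diagrams with $n$ inputs and $n$ outputs, joined by $n$ strands labelled by $B$, together with closed wheels labelled by $B_\cyc$. Joining an input to an output either concatenates two strands or closes a wheel.

We use the Cartan calculus of \cite{FH}, \S6.3, in the following explicit form. The forms are given by $\Omega^\bullet_{\Fock(B)}=\Fock(\Omega^\bullet_{\mathrm{nc}}B)$, with the differential $\mathcal{D}$ that extends $\du$ by the Leibniz rule. In particular, $\du1=0$. The wheelderivations of weight $n$ are the elements
\[
X\in\Der\big(B,\Fock(B)(n+1)\big),
\]
where $B$ acts at the last input and the last output. The contraction $i_X$ is the graded wheelderivation that vanishes on $\Fock(B)$ and sends $\du b$ to $X(b)$. A form $\varpi\in\Omega^2_{\Fock(B)}(0)$ is \textbf{non-degenerate} if
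\[
\can_\varpi(n)\colon\Der\big(B,\Fock(B)(n+1)\big)\longrightarrow\Omega^1_{\Fock(B)}(n),\qquad X\longmapsto i_X\varpi,
\]
is bijective for all $n\geq0$. It is \textbf{wheelsymplectic} if moreover $\mathcal{D}\varpi=0$.

Since $\Omega^\bullet_{\Fock(B)}(0)$ is the graded symmetric algebra of $\DR^\bullet B$, we can write
\begin{equation}\label{eq:decomp}
\varpi=\omega+\eta,\qquad\omega\in R\otimes\DR^2B,\qquad\eta=\frac12\sum_{p,q}\eta_{pq}\,\alpha_p\alpha_q\in R\otimes\Lambda^2\DR^1B,
\end{equation}
where $\alpha_p\in\DR^1B$ and $Q=(\eta_{pq})$ is a finite skew-symmetric matrix over $R$. Given a morphism of algebras $\tau\colon R\to\kk$, we set $\omega_\tau=(\tau\otimes\mathrm{id})(\omega)\in\DR^2B$.

\begin{fact}\label{fact:closed}
If $\varpi$ is closed, then every $\omega_\tau$ is closed.
\end{fact}
\begin{proof}
The component of $\mathcal{D}\varpi$ in $R\otimes\DR^3B$ is $(\mathrm{id}\otimes\du)(\omega)$, because all the other terms have a factor in $\DR^1B$.
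\end{proof}

\subsection{Forms on representation schemes}

For a finite dimensional vector space $V$, let $\Rep(B,V)=\Spec B_V$. Its points with values in a commutative algebra $C$ are the morphisms $B\to\End(V)\otimes C$. Taking traces gives a morphism of dg algebras $\Sym(\DR^\bullet B)\to\Omega^\bullet_{B_V}$, denoted by $\varpi\mapsto\varpi_V$. A $2$-form on $\Rep(B,V)$ is \textbf{non-degenerate} if contraction with it is a bijection $\Der(B_V)\to\Omega^1_{B_V}$, and \textbf{symplectic} if it is also closed.

Fix a point with values in $C$ and put $M=\End(V)\otimes C$. The \textbf{character} of the point is the morphism $\tau\colon R\to C$ given by the trace, and it makes $M$ a $B^\env\otimes R$-module. The tangent and cotangent modules at the point are $\Der(B,M)$ and $\diff B\otimes_{B^\env}M$ (see \cite{VdB}, \S3.3), where $\alpha\otimes T$ pairs with $\theta$ to give $\tr(i_\theta(\alpha)T)$. From the definition of $\varpi_V$ we get
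\begin{equation}\label{eq:rep}
i_\theta\varpi_V=\omega^\flat_M(\theta)+\sum_{p,q}\tau(\eta_{pq})\tr(i_\theta\alpha_p)\,\alpha_q\otimes1 .
\end{equation}
If $B$ is finitely generated and smooth, then $\Rep(B,V)$ is smooth of finite type, so non-degeneracy can be checked at its $\kb$-points.

\section{Symplectic Fock wheelgebras}\label{sec:fock}

In this section $B$ is an arbitrary algebra. Let $\varpi$ be as in \eqref{eq:decomp}. For $\theta\in\Der(B,B\otimes R)$ and $\alpha\in\DR^1B$, let $\langle\alpha,\theta\rangle\in R$ be the image of $i_\theta\alpha\in B_\cyc\otimes R$ under multiplication. If $\omega$ is bi-nondegenerate, Lemma \ref{lem:smooth} allows us to define
\[
\theta_q=(\omega^\flat_{B\otimes R})^{-1}(\alpha_q)\qquad\text{and}\qquad P=\big(\langle\alpha_p,\theta_q\rangle\big)_{p,q}.
\]

\begin{proposition}\label{prop:criterion}
The form $\varpi$ is non-degenerate if and only if $\omega\in R\otimes\DR^2B$ is bi-nondegenerate and $\det(1-PQ)\in\kk^\times$.
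\end{proposition}
\begin{proof}
Decompose the $B^\env\otimes R$-module $\Fock(B)(n+1)$ as $M'_n\oplus M''_n$, according to whether or not the last input and the last output lie on the same strand. Then $M'_n=B\otimes\Fock(B)(n)$. The module $M''_n$ is a direct sum of copies of $B\otimes B\otimes R$, with no copy for $n=0$ and exactly one for $n=1$. Joining the last input and output through a strand labelled by a $1$-form identifies $\diff B\otimes_{B^\env}\Fock(B)(n+1)$ with $\Omega^1_{\Fock(B)}(n)$. The summand $M'_n$ gives the diagrams whose $1$-form lies on a wheel, and $M''_n$ gives the other diagrams.

Since $i_X$ is a graded derivation that commutes with joining inputs to outputs, we have
\[
i_X\varpi=\omega^\flat_{\Fock(B)(n+1)}(X)+\sum_{p,q}\eta_{pq}\,(i_X\alpha_p)\,\alpha_q .
\]
The first term respects the decomposition, and the second lies in $\diff B\otimes_{B^\env}M'_n$. Hence
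\[
\can_\varpi(n)=\begin{pmatrix}a_n&*\\0&b_n\end{pmatrix},\qquad b_n=\omega^\flat_{M''_n},\qquad a_0=\can_\varpi(0).
\]
If $\diff B$ is finitely generated, then $\Der(B,-)$ commutes with direct sums. In that case $a_n$ is a direct sum of copies of $a_0$, because $\Fock(B)(n)$ is a free $R$-module.

Suppose that $\varpi$ is non-degenerate. Then $a_0$ is bijective and $b_1$ is surjective. By Lemma \ref{lem:smooth}, $\diff B$ is finitely generated. So $a_1$ is bijective, and therefore $b_1$ is bijective, which means that $\omega$ is bi-nondegenerate. Conversely, if $\omega$ is bi-nondegenerate and $a_0$ is bijective, the same lemma shows that all the $a_n$ and $b_n$ are bijective.

It remains to decide when $a_0$ is bijective, for bi-nondegenerate $\omega$. We have $(\omega^\flat_{B\otimes R})^{-1}a_0=1+uv$, where
\[
v(\theta)=\big(\langle\alpha_p,\theta\rangle\big)_p\qquad\text{and}\qquad u\big((r_p)_p\big)=\sum_{p,q}\eta_{pq}r_p\theta_q .
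\]
This map is invertible if and only if $1+vu=1-PQ$ is. Finally, $R^\times=\kk^\times$.
\end{proof}

\begin{theorem}\label{thm:fock}
Let $B$ be any algebra.
\begin{enumerate}
\item A form $\omega\in\DR^2B$ is bisymplectic on $B$ if and only if it is wheelsymplectic on $\Fock(B)$.
\item If $\varpi=\omega+\eta$ is wheelsymplectic, then $B$ is smooth, $\omega_\tau$ is bisymplectic for every $\tau\colon R\to\kk$, and $\varpi_V$ is symplectic for every $V$.
\end{enumerate}
In particular, $\Fock(B)$ has a wheelsymplectic form if and only if $B$ has a bisymplectic form.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:smooth}, a form in $\DR^2B$ is bi-nondegenerate over $\kk$ if and only if it is so over $R$. Thus (1) is the case $\eta=0$ of Proposition \ref{prop:criterion}. The first two claims of (2) follow from that proposition, Fact \ref{fact:closed}, and Lemma \ref{lem:smooth} for the module $B\otimes B$ on which $R$ acts through $\tau$.

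For the third claim, use \eqref{eq:rep} at the universal point, where $M=\End(V)\otimes B_V$. The map $\omega^\flat_M$ is bijective. By naturality along $B\otimes R\to M$, it sends the image of $\theta_q$ to $\alpha_q\otimes1$. As at the end of the previous proof, \eqref{eq:rep} is then bijective if the image of $\det(1-PQ)$ in $B_V$ is a unit, which is the case.
\end{proof}

\begin{example}\label{ex:t}
Let $B=\kk\langle x,y\rangle$ and $\varpi=\du x\,\du y+\alpha_1\alpha_2$, where $\alpha_1$ is the class of $\du x$. If $\alpha_2$ is the class of $\du(x^2)$, then $P=0$, so $\varpi$ is a wheelsymplectic form that does not lie in $\DR^2B$. If $\alpha_2$ is the class of $\du y$, then $\det(1-PQ)=(1+t)^2$, where $t\in B_\cyc$ is the class of $1$. This second form is not wheelsymplectic, although every $\varpi_V$ is symplectic, since $t$ is sent to $\dim V$.
\end{example}

\section{A Nullstellensatz for tensor products of smooth algebras}\label{sec:null}

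\subsection{The statement}

An \textbf{arrow} of size $r$ over an algebra $\Lambda$ is a triple $(f,e,e')$ of matrices in $M_r(\Lambda)$ such that $e$ and $e'$ are idempotent and $f=e'fe$. Arrows describe the morphisms between finitely generated projective right modules. An arrow is \textbf{invertible on} a left module $N$ if $f\colon eN^r\to e'N^r$ is bijective. It is \textbf{invertible} if it is invertible on $\Lambda$. This means that there is a matrix $g$, necessarily unique and called the inverse, such that
\begin{equation}\label{eq:inverse}
g=ege',\qquad gf=e,\qquad fg=e'.
\end{equation}
In that case, any derivation $\partial$ from $\Lambda$ to a bimodule satisfies
\begin{equation}\label{eq:dg}
\partial g=\partial(e)\,g-g\,\partial(f)\,g+g\,\partial(e'),
\end{equation}
as one sees by differentiating $g=ge'$ and $gf=e$.

\begin{theorem}\label{thm:null}
Let $A$ and $A'$ be finitely generated, smooth and residually finite dimensional algebras. Suppose that an arrow over $A\otimes A'$ is invertible on $W\otimes_{\kb}W'$, for all finite dimensional representations $W$ of $A$ and $W'$ of $A'$ over $\kb$. Then the arrow is invertible.
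\end{theorem}

\subsection{Two estimates}

Let $Y$ be a finite set and $F=\kk\langle Y\rangle$. Let $\gamma_n\colon F\to M_n(C_n)$ send the elements of $Y$ to generic matrices, where $C_n$ is the polynomial ring on their entries, and let $K_n$ be the fraction field of $C_n$. By Amitsur's theorem (see \cite{Ro}, \S3.2), $\gamma_n(F)$ lies in a division subalgebra $\Delta_n$ of $M_n(K_n)$ that is finite dimensional over its centre.

Generic matrices detect each word $w=y_1\cdots y_q$ of length $q<n$. Indeed, under the specialization $y\mapsto\sum_{i\,:\,y_i=y}E_{i,i+1}$, the $(1,q+1)$-entry of a word $w'$ is $1$ if $w'=w$, and $0$ otherwise.

We regard $F((s))$ as a subalgebra of $\kk((s))\fps{Y}$.

\begin{lemma}\label{lem:pole}
Let $H$ be a square matrix over $F[[s]]$ such that $\gamma_n(H)$ is invertible over $C_n((s))$ for all $n$. Let $v$ be the order in $s$ of $\det(H|_{Y=0})$. Then $H$ is invertible over $\kk((s))\fps{Y}$, and all the coefficients of $s^vH^{-1}$ are matrices over $\kk[[s]]$.
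\end{lemma}
\begin{proof}
The determinant of $\gamma_n(H)$ is a unit of $C_n((s))$. Its lowest coefficient is then a unit of the domain $C_n$, that is, a nonzero scalar. So its order does not change when the variables of $C_n$ are set to zero. This shows that $v$ is finite and that the order is $nv$. In particular, $H$ has an invertible constant term, so it is invertible over $\kk((s))\fps{Y}$.

Every nonzero element of $\Delta_n[[s]]$ is a unit times a power of $s$. Invertible row and column operations over this ring therefore bring $\gamma_n(H)$ to a diagonal form with entries $s^{v_a}$, where $v_a\geq0$. Taking determinants over $K_n[[s]]$ gives $n\sum_av_a=nv$. Hence $v_a\leq v$ for all $a$, and the entries of $s^v\gamma_n(H)^{-1}$ lie in $K_n[[s]]\cap C_n((s))=C_n[[s]]$. The coefficient of a word of length $q<n$ in $s^vH^{-1}$ is obtained from this matrix by taking the part of degree $q$ in the variables of $C_n$ and specializing as above. The claim follows.
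\end{proof}

The second estimate bounds a degree in terms of a tensor rank. Let $T$ be an algebra with an exhaustive and separated algebra filtration $(T_{\leq n})_{n\in\mathbb{Z}}$, with $1\in T_{\leq0}$. Let $D$ be a division algebra, placed in degree zero. We put $\Lambda=D\otimes T$, and we filter $\Lambda\otimes_D\Lambda=D\otimes T\otimes T$ by total degree.

\begin{lemma}\label{lem:gap}
Let $x_1,\dots,x_h\in T_{\leq1}$, let $c'\geq0$, and let $L\subseteq\Lambda$ be a left $D$-subspace of dimension at most $\ell$. Suppose that $b\in\Lambda$ has degree $n$ and that
\begin{equation}\label{eq:gap}
b\otimes1-1\otimes b=\sum_i\xi'_i\,(x_i\otimes1-1\otimes x_i)\,\xi''_i ,
\end{equation}
where the $\xi_i\in\Lambda\otimes_DL$ have degree at most $n+c'$. Then $n\leq\ell(c'+2)+1$.
\end{lemma}
\begin{proof}
Choose a $D$-basis $(w_a)$ of $L$ such that each $L\cap\Lambda_{\leq j}$ is spanned by basis vectors, and write $\xi_i=\sum_au_{ia}\otimes w_a$. The $a$-th coordinate function on $L$ extends to a left $D$-linear form on $\Lambda$ that vanishes in degrees less than $\deg w_a$. Applying it to the second factor of $\xi_i$, we get
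\[
\deg u_{ia}\leq n+c'-\deg w_a .
\]
Among the $\ell+1$ intervals $(\mu,\mu+c'+2]$, with $\mu=q(c'+2)$ and $0\leq q\leq\ell$, there is one that contains no $\deg w_a$. Fix the corresponding $\mu$. Choose a linear projection $p\colon T\to T_{\leq\mu+1}$ and extend it $D$-linearly to $\Lambda$. Applying $u\otimes w\mapsto u\,p(w)$ to \eqref{eq:gap} gives
\[
b-p(b)=\sum_{i,a}u_{ia}\big(x_i\,p(w_a)-p(x_iw_a)\big).
\]
The terms with $\deg w_a\leq\mu$ vanish. In the other terms $\deg w_a\geq\mu+c'+3$, so their degree is at most $(n-\mu-3)+(\mu+2)=n-1$. Thus $p(b)$ has degree $n$, and $n\leq\mu+1$.
\end{proof}

\subsection{Deformations of a representation}\label{subsec:def}

Let $A$ be finitely generated, smooth and residually finite dimensional. We filter it by word length in generators $x_1,\dots,x_h$. The surjection $(A\otimes A)^h\to\diff A$ defined by the $\du x_i$ splits, so there are $\delta_1,\dots,\delta_h\in\DDer A$ such that
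\begin{equation}\label{eq:delta}
b\otimes1-1\otimes b=\sum_i\delta'_i(b)\,(x_i\otimes1-1\otimes x_i)\,\delta''_i(b)\qquad\text{for all }b\in A.
\end{equation}
Fix an integer $c\geq0$ such that all the $\delta_i(x_j)$ have total degree at most $c+1$. By the Leibniz rule, $\deg\delta_i(b)\leq\deg b+c$ for all $b$.

The next construction depends on a proper ideal $I$ of finite codimension $m$ and on an integer $c'>c$. Choose a grading of $V=A/I$ such that $V_0\oplus\dots\oplus V_n$ is the image of $A_{\leq n}$ for every $n$. Then $S=\End(V)$ is a $\mathbb{Z}$-graded algebra, and the action $\rho_0\colon A\to S$ does not raise degrees.

Introduce letters $z_{i,l}$ of degree $-c'$, for $1\leq i\leq h$ and $l\geq1$. The \textbf{length} of a monomial is the number of these letters in it. Let $S_j$ be the completion of the free product $S*\kk\langle z_{i,l}:l\leq j\rangle$ with respect to length. A homogeneous basis of $V$ gives an identification
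\[
S_j=M_m\big(\kk\fps{Y}\big),
\]
where $Y$ is the finite set of matrix entries of these $z_{i,l}$, each of which is homogeneous. The degree of a series is the supremum of the degrees of its monomials. The series of degree less than $+\infty$ form a filtered subalgebra $T_j\subseteq S_j$.

Let $\partial_l$ be the derivation of $A*\kk\langle z_{i,l'}\rangle_{i,l'}$ that kills all the letters and sends $b\in A$ to $\sum_i\delta'_i(b)\,z_{i,l}\,\delta''_i(b)$. It raises length by one, so $\exp(\partial_l)$ is an automorphism of the completion. Extending $\rho_0$ by the identity on the letters, we obtain morphisms of algebras
\[
\rho_j=\rho_0\circ\exp(\partial_1)\circ\dots\circ\exp(\partial_j)\colon A\longrightarrow S_j .
\]

\begin{fact}\label{fact:def}
The following properties hold.
\begin{enumerate}
\item For $b\in A$, the part of length $q$ of $\rho_j(b)$ has degree at most $\deg b-q(c'-c)$, and the part of length zero is $\rho_0(b)$. In particular, $\rho_j(A)\subseteq T_j$.
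\item Modulo monomials with at least two letters $z_{\bullet,j+1}$, we have
\[
\rho_{j+1}(b)\equiv\rho_j(b)+\sum_i\rho_j(\delta'_i(b))\,z_{i,j+1}\,\rho_j(\delta''_i(b)).
\]
\item The map $T_j\otimes T_j\to T_{j+1}$ given by $u\otimes w\mapsto u\,z_{i,j+1}\,w$ lowers the degree of every nonzero tensor by exactly $c'$. In particular, it is injective.
\end{enumerate}
\end{fact}
\begin{proof}
Each $\partial_l$ lowers degrees by at least $c'-c$, which gives (1). Expanding $\exp(\partial_{j+1})$ gives (2). For (3), write a tensor in terms of two finite families $(u_a)$ and $(w_b)$, each with linearly independent leading terms $\bar u_a$ and $\bar w_b$. The series $\bar u_a\,z_{i,j+1}\,\bar w_b$ are linearly independent, because $z_{i,j+1}$ is a new free letter.
\end{proof}

The first consequence is a form of Krull's intersection theorem.

\begin{lemma}\label{lem:krull}
There is an integer $m$ with the following property. For every $n$, there are a division algebra $D$, finite dimensional over its centre, and a morphism $A\to M_m(D)$ that is injective on $A_{\leq n}$.
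\end{lemma}
\begin{proof}
Take $c'=c+1$ and choose $I$ with $I\cap A_{\leq c+1}=0$. Let $I_j=\ker\rho_j$, so that $I_0=I$. We claim that, for $n\geq0$,
\[
I_j\cap A_{\leq n}=0\quad\Longrightarrow\quad I_{j+1}\cap A_{\leq2n-c}=0 .
\]
Choose a basis of $A$ such that $I_j$ and all the steps of the filtration are spanned by basis vectors. Let $p\colon A\to A$ kill the basis vectors in $I_j$ and fix the others. Then $p$ is the identity on $A_{\leq n}$, and \eqref{eq:delta} gives
\begin{equation}\label{eq:krull}
b-p(b)=\sum_i\delta'_i(b)\Big(x_i\,p\big(\delta''_i(b)\big)-p\big(x_i\delta''_i(b)\big)\Big).
\end{equation}
Let $b\in I_{j+1}\cap A_{\leq2n-c}$. By Fact \ref{fact:def}, we have $b\in I_j$ and $\delta_i(b)\in I_j\otimes A+A\otimes I_j$. Consider a tensor $u\otimes w$ of basis vectors that occurs in $\delta_i(b)$. We have $\deg u+\deg w\leq2n$. Either $w\in I_j$, or $u\in I_j$, and in the latter case $\deg u\geq n+1$ and $\deg w\leq n-1$. In both cases $x_ip(w)=p(x_iw)$. So \eqref{eq:krull} gives $b=p(b)=0$, which proves the claim.

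By induction, $\rho_j$ is injective on $A_{\leq c+2^j}$. Compose it with the morphism $M_m(\kk\fps{Y})\to M_m(\Delta_q((s)))$ given by $y\mapsto s\gamma_q(y)$. For large $q$ the composite is still injective on this finite dimensional space, because $\gamma_q$ detects all words of length less than $q$. We may thus take $D=\Delta_q((s))$.
\end{proof}

\subsection{A uniform bound for inverses}

\begin{proposition}\label{prop:bound}
Let $A$ be as in \S\ref{subsec:def}. For all $r,d\geq0$ there is an integer $N=N_A(r,d)$ with the following property. Let $K\supseteq\kk$ be a field, let $D$ be a finite dimensional division $K$-algebra, and let $(f,e,e')$ be an arrow of size $r$ over $D\otimes A$ with entries in $D\otimes A_{\leq d}$. Assume that it is invertible on $D\otimes_KC^n$, for every commutative $K$-algebra $C$ and every morphism $A\to M_n(C)$. Then it has an inverse with entries in $D\otimes A_{\leq N}$.
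\end{proposition}
\begin{proof}
Set
\[
c'=c+2d+1,\qquad\ell=(r+1)\dim A_{\leq d+c},\qquad N=\ell(c'+2)+1 .
\]
Replacing $\kk$ by $K$ and $A$ by $K\otimes A$ preserves these numbers and the hypotheses, so we assume that $K=\kk$. Choose an ideal $I$ of finite codimension with $I\cap A_{\leq N+2d}=0$, and apply \S\ref{subsec:def}. Let $(f_j,e_j,e'_j)$ be the image of the arrow under $\mathrm{id}_D\otimes\rho_j$. The hypothesis for the representation $V=A/I$ says that the arrow is invertible over $D\otimes A/I\subseteq D\otimes S$. Let $g_0$ be its inverse there.

\smallskip
\emph{Step 1. The arrows $(f_j,e_j,e'_j)$ have inverses $g_j$ over $D\otimes T_j$, and $\deg g_j$ is bounded above as $j$ varies.}

We first reduce to a square matrix. Put
\[
u=1+(e_j-e_0)(2e_0-1),\qquad u'=1+(e'_j-e'_0)(2e'_0-1).
\]
Then $e_ju=ue_0$ and $e'_ju'=u'e'_0$. The part of length zero of $u$ is $1$. By Fact \ref{fact:def}(1), its part of length $q\geq1$ has degree at most $2d-q(2d+1)\leq-q$. The same statements therefore hold for $u^{-1}$, $u'$ and $u'^{-1}$, with the bound $-q$.

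The algebra $M_r(D\otimes S)$ is simple Artinian, and $(f_0,e_0,e'_0)$ is invertible. So there is an invertible arrow $(f^\perp,1-e_0,1-e'_0)$ over $D\otimes S$, which we fix independently of $j$. Define
\[
G_j=u'^{-1}f_ju+f^\perp .
\]
Since $(u'^{-1}f_ju,e_0,e'_0)$ is an arrow, $G_j$ is invertible on a module exactly when $(f_j,e_j,e'_j)$ is. The part of length zero of $G_j$ is the invertible matrix $G_0=f_0+f^\perp$. Hence $G_j$ is invertible over $D\otimes S_j$, and the arrow has the inverse $g_j=ue_0G_j^{-1}u'^{-1}$ there.

Let $\sigma\colon S_j\to M_m(\kk((s))\fps{Y})$ be the morphism of algebras that multiplies each monomial of degree $n$ by $s^{-n}$. If the part of length $q$ of a series has degree at most $n-q$ for all $q$, then $\sigma$ sends the series into $s^{-n}M_m(F[[s]])$. This applies to the elements of $\rho_j(A)$, to $u^{\pm1}$ and $u'^{\pm1}$ with $n=0$, and to $G_j$ with $n=d_1:=\max(d,\deg f^\perp)$. Letting $D$ act on itself by left multiplication, we can thus view
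\[
H=s^{d_1}\sigma(G_j)
\]
as a square matrix over $F[[s]]$. Our hypothesis, applied to the morphism
\[
\gamma_n\circ\sigma\circ\rho_j\colon A\longrightarrow M_{mn}\big(C_n((s))\big),
\]
shows that $\gamma_n(H)$ is invertible for all $n$. The matrix $H|_{Y=0}=s^{d_1}\sigma(G_0)$ does not depend on $j$, and neither does the order $v$ of its determinant. Lemma \ref{lem:pole} gives $\deg G_j^{-1}\leq v-d_1$, and so $\deg g_j\leq v$ for all $j$.

\smallskip
\emph{Step 2. We have $\deg g_0\leq N$.}

We may assume that $g_0\neq0$. By Fact \ref{fact:def}(2) and the uniqueness of inverses, $g_j$ is obtained from $g_{j+1}$ by setting the letters $z_{\bullet,j+1}$ to zero. The integers $\deg g_j$ are thus nondecreasing. By Step 1, there is some $j$ with $\deg g_{j+1}=\deg g_j$. Call this common degree $n$.

Put $\Lambda=D\otimes T_j$ and $\tilde\delta_i=\mathrm{id}_D\otimes\big((\rho_j\otimes\rho_j)\circ\delta_i\big)$, and define
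\[
\xi_i=\tilde\delta_i(e)\,g_j-g_j\,\tilde\delta_i(f)\,g_j+g_j\,\tilde\delta_i(e')\in M_r(\Lambda\otimes_D\Lambda).
\]
We use \eqref{eq:dg} twice. First, consider the map that extracts the monomials with exactly one letter $z_{\bullet,j+1}$. It is a derivation of $D\otimes T_{j+1}$, if this algebra acts on the target through its quotient $\Lambda$. By Fact \ref{fact:def}(2), it sends $g_{j+1}$ to $\sum_i\xi'_i\,z_{i,j+1}\,\xi''_i$. Since $\deg g_{j+1}=n$, Fact \ref{fact:def}(3) gives
\[
\deg\xi_i\leq n+c'.
\]
Second, consider the derivation $b\mapsto b\otimes1-1\otimes b$ from $\Lambda$ to $\Lambda\otimes_D\Lambda$. Using \eqref{eq:delta} for the entries of $e$, $f$ and $e'$, we obtain, entry by entry,
\[
g_j\otimes1-1\otimes g_j=\sum_i\xi'_i\,\big(\rho_j(x_i)\otimes1-1\otimes\rho_j(x_i)\big)\,\xi''_i .
\]

Choose an entry of $g_j$ of degree $n$, say in column $q$. By the definition of $\xi_i$, all the entries in its column $q$ lie in $\Lambda\otimes_DL$, where $L$ is the left $D$-span of the elements $\rho_j(y)$ and $\rho_j(y)(g_j)_{aq}$, for $y\in A_{\leq d+c}$ and $1\leq a\leq r$. Since $\dim_DL\leq\ell$, Lemma \ref{lem:gap} yields $\deg g_0\leq n\leq N$.

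\smallskip
\emph{Step 3. Conclusion.}

The entries of $g_0$ lie in $D\otimes A/I$, and they have degree at most $N$ as operators on $D\otimes V$. Applying them to $1\in D\otimes V_0$, we see that $g_0$ lifts to a matrix $g$ over $D\otimes A_{\leq N}$. The three identities \eqref{eq:inverse} hold modulo $I$, and they involve only elements of degree at most $N+2d$. By the choice of $I$, they hold over $D\otimes A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:null}}

For finite dimensional vector spaces $V$ and $V'$, the arrow defines a morphism of finitely generated projective modules over the finitely generated commutative algebra $A_V\otimes A'_{V'}$. This morphism is bijective at every $\kb$-point, hence bijective. So the arrow is invertible on $C^n\otimes_CC^{n'}$, for every commutative algebra $C$ and all morphisms $A\to M_n(C)$ and $A'\to M_{n'}(C)$.

Suppose that the arrow has size $r$ and entries in $A_{\leq d}\otimes A'_{\leq d}$. Let $m$ and $m'$ be given by Lemma \ref{lem:krull} for $A$ and $A'$, and let $N$ be the larger of $N_A(rm',d)$ and $N_{A'}(rm,d)$. By that lemma, there are morphisms
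\[
\psi\colon A\longrightarrow M_m(D),\qquad\psi'\colon A'\longrightarrow M_{m'}(D')
\]
that are injective in degrees at most $N+2d$.

The image of the arrow under $\mathrm{id}\otimes\psi'$ is an arrow of size $rm'$ over $A\otimes D'$. It satisfies the hypothesis of Proposition \ref{prop:bound}, because $D'^{m'}$ is a finite dimensional representation of $A'$ over the centre of $D'$. So it has an inverse with entries in $A_{\leq N}\otimes M_{m'}(D')$. In the same way, the image under $\psi\otimes\mathrm{id}$ has an inverse with entries in $M_m(D)\otimes A'_{\leq N}$. By uniqueness, the image under $\psi\otimes\psi'$ has an inverse with entries in
\[
\big(\psi(A_{\leq N})\otimes M_{m'}(D')\big)\cap\big(M_m(D)\otimes\psi'(A'_{\leq N})\big)=\psi(A_{\leq N})\otimes\psi'(A'_{\leq N}).
\]
Lift this inverse to a matrix $g$ over $A_{\leq N}\otimes A'_{\leq N}$. Since $\psi\otimes\psi'$ is injective on $A_{\leq N+2d}\otimes A'_{\leq N+2d}$, the matrix $g$ satisfies \eqref{eq:inverse}. \qed

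\section{The converse of the Kontsevich--Rosenberg principle}\label{sec:converse}

\subsection{Noncommutative 2-forms}

\begin{theorem}\label{thm:converse}
Let $B$ be finitely generated, smooth and residually finite dimensional. A form $\omega\in\DR^2B$ is bi-nondegenerate if and only if $\omega_V$ is non-degenerate for all $V$. Consequently, if $\omega$ is closed, the following are equivalent:
\begin{enumerate}
\item $\omega$ is bisymplectic on $B$;
\item $\omega$ is wheelsymplectic on $\Fock(B)$;
\item $\omega_V$ is symplectic on $\Rep(B,V)$ for every $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:smooth}, formula \eqref{eq:rep} and Theorem \ref{thm:fock}, we only have to show that $\omega$ is bi-nondegenerate if all the $\omega_V$ are non-degenerate. Since $B$ is smooth, $\iota(\omega)$ is a morphism of finitely generated projective $B^\env$-modules, and $\omega^\flat_M=\iota(\omega)\otimes_{B^\env}M$ for every bimodule $M$.

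Let $W_1$ and $W_2$ be finite dimensional representations of $B$ over $\kb$. By \eqref{eq:rep}, the map $\omega^\flat_M$ is bijective for $M=\End_{\kb}(W_1\oplus W_2)$. It is then bijective for the direct summand $W_1\otimes_{\kb}W_2^*$. Every finite dimensional representation of $B^{\mathrm{op}}$ over $\kb$ has the form $W_2^*$, so Theorem \ref{thm:null} applies with $A=B$ and $A'=B^{\mathrm{op}}$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $B$ be finitely generated and smooth, and let $\bar B$ be its quotient by the intersection $J$ of all ideals of finite codimension. Given $\omega\in\DR^2B$, all the $\omega_V$ are non-degenerate if and only if the image of $\omega$ in $\DR^2\bar B$ is bi-nondegenerate.
\end{corollary}
\begin{proof}
Choose double derivations $\delta_i$ as in \eqref{eq:delta}. For an ideal $I$ of finite codimension, $b\mapsto(b,\delta_i(b))$ defines a morphism from $B$ to the finite dimensional square-zero extension $B/I\oplus(B/I\otimes B/I)$, so it kills $J$. Every finite dimensional subspace of $\bar B$ embeds in some $B/I$, and hence the $\delta_i$ descend to $\bar B$. By \eqref{eq:delta}, they exhibit $\diff\bar B$ as a direct summand of $(\bar B\otimes\bar B)^h$. Thus $\bar B$ is smooth.

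The finitely generated commutative algebra $B_V$ is residually finite dimensional, so the universal morphism $B\to\End(V)\otimes B_V$ kills $J$. Therefore $\Rep(\bar B,V)=\Rep(B,V)$, and we can apply Theorem \ref{thm:converse} to $\bar B$.
\end{proof}

A closed form $\omega\in\DR^2B$ is symplectic in the sense of Kontsevich \cite{Ko} if the map $\omega^\flat_B\colon\Der(B)\to\DR^1B$ is bijective.

\begin{corollary}\label{cor:kontsevich}
On $B=\kk\langle x_1,\dots,x_h\rangle$ with $h\geq2$, a form is symplectic in the sense of Kontsevich if and only if it is bisymplectic.
\end{corollary}
\begin{proof}
One implication is part of Lemma \ref{lem:smooth}. Assume that $\omega^\flat_B$ is bijective, and let $W$ be a finite dimensional simple representation over $\kb$. The map $\kb\otimes B\to\End_{\kb}(W)$ is surjective, so $\omega^\flat_{\End(W)}$ is surjective by naturality. Hence the determinant of $\omega_V$, a polynomial on the affine space $\End(V)^h$, can vanish only at reducible representations. Let $n=\dim V\geq3$. The representations with an invariant subspace of dimension $0<q<n$ have codimension at least $(h-1)q(n-q)\geq2$, so the determinant has no zeros. Smaller dimensions follow by passing to direct summands. Now apply Theorem \ref{thm:converse}.
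\end{proof}

\subsection{Arbitrary 2-forms on the Fock wheelgebra}

In this subsection $B$ is finitely generated, smooth and residually finite dimensional. By Example \ref{ex:t}, a closed form $\varpi$ need not be wheelsymplectic when all the $\varpi_V$ are symplectic. We will show that a suitable specialization $\omega_\tau$ is. This requires two preparatory results.

\begin{lemma}\label{lem:finite}
For every finite dimensional subspace $E\subseteq\DR^2B$, there is an integer $n_0$ such that $\omega\in E$ is bi-nondegenerate whenever $\omega_V$ is non-degenerate for all $V$ with $\dim V\leq n_0$.
\end{lemma}
\begin{proof}
Each point $x$ of $X=\Spec\Sym(E^*)$, with residue field $\kappa(x)$, gives a form $\omega_x$ on the $\kappa(x)$-algebra $\kappa(x)\otimes B$. Let $X_n$ be the set of points for which $\omega_x$ degenerates at some representation of dimension $n$. It is the image of a closed subset of $X\times\Rep(B,\kk^n)$, so it is constructible by Chevalley's theorem.

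Represent the maps $\iota(\omega_x)$ by arrows with fixed idempotents, and let $X'_N$ be the set of points for which the arrow has an inverse of degree at most $N$. This set is constructible, because \eqref{eq:inverse} is then a finite linear system. By Theorem \ref{thm:converse} over the fields $\kappa(x)$, the sets $X_n$ and $X'_N$ cover $X$. The constructible topology is quasi-compact, so finitely many of them cover $X$. Let $n_0$ be an upper bound for the indices $n$ that occur.
\end{proof}

We write $\chi_W$ for the character of a representation $W$.

\begin{lemma}\label{lem:char}
Let $U\subseteq B_\cyc$ be a finite dimensional subspace and let $n_0\geq1$. There is a finite dimensional representation $V_0$ over $\kk$ with the following property. For every representation $W$ over $\kb$ of dimension at most $n_0$, there is a finite dimensional representation $W'$ over $\kb$ such that $\chi_{W\oplus W\oplus W'}$ and $\chi_{V_0}$ agree on $U$.
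\end{lemma}
\begin{proof}
We view characters as points of $\kb\otimes U^*$. Let $Z$ run over the finitely many irreducible components of the representation varieties over $\kb$ in dimensions at most $n_0$, and choose a point $W_Z\in Z$. The set $\Gamma=\{\chi_W-\chi_{W_Z}:W\in Z\}$ is irreducible and constructible, and it contains $0$.

Let $\Gamma_q=\Gamma+\dots+\Gamma$, with $q$ summands. The closures of the $\Gamma_q$ are irreducible and increasing, so they stabilize at a closed irreducible submonoid $G$. For $a\in G$, the inclusion $a+G\subseteq G$ is an equality for dimension reasons, so $G$ is a group. For large $q$, the set $\Gamma_q$ contains a dense open subset of $G$. Hence $\Gamma_{2q}=G$. We fix one $q$ that works for all $Z$.

For $W\in Z$, we have $-2(\chi_W-\chi_{W_Z})\in\Gamma_{2q}$. This means that
\[
2\chi_W+\chi_{W''}=(2q+2)\chi_{W_Z}
\]
for a direct sum $W''$ of $2q$ points of $Z$. It is thus enough to choose $V_0$ such that $\kb\otimes V_0$ contains each $W_Z^{2q+2}$ as a direct summand. To do so, define $\bigoplus_ZW_Z^{2q+2}$ over a finite extension of $\kk$ and restrict scalars.
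\end{proof}

\begin{theorem}\label{thm:converse-wheel}
Let $B$ be finitely generated, smooth and residually finite dimensional. Let $\varpi=\omega+\eta\in\Omega^2_{\Fock(B)}(0)$ be a closed form such that $\varpi_V$ is symplectic for every $V$. Then there is a finite dimensional representation of $B$ over $\kk$, with character $\tau$, such that $\omega_\tau$ is bisymplectic. In particular, conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of the introduction are equivalent for $B$.
\end{theorem}
\begin{proof}
Choose finite dimensional subspaces $U\subseteq B_\cyc$ and $E\subseteq\DR^2B$ such that $\omega\in\Sym(U)\otimes E$. Take $n_0$ from Lemma \ref{lem:finite} and $V_0$ from Lemma \ref{lem:char}, and put $\tau=\chi_{V_0}$. The form $\omega_\tau\in E$ is closed by Fact \ref{fact:closed}.

Let $W$ be a representation over $\kb$ of dimension at most $n_0$, and consider the point $W\oplus W\oplus W'$ given by Lemma \ref{lem:char}. Let $M\subseteq\End_{\kb}(W\oplus W\oplus W')$ be the block of maps from the second copy of $W$ to the first. It is a direct summand as a bimodule, it is isomorphic to $\End_{\kb}(W)$, and its elements have trace zero. For $\theta\in\Der(B,M)$, the last sum in \eqref{eq:rep} therefore vanishes, so
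\[
i_\theta\varpi_V=(\omega_\tau)^\flat_M(\theta).
\]
Since $\varpi_V$ is non-degenerate, $(\omega_\tau)^\flat_M$ is injective. In other words, the form induced by $\omega_\tau$ is non-degenerate at the point $W$. By Lemma \ref{lem:finite}, $\omega_\tau$ is bi-nondegenerate. The last claim now follows from Theorem \ref{thm:fock}.
\end{proof}

\subsection{Why these hypotheses?}

In each of the following examples, $B$ satisfies two of the three hypotheses of Theorem \ref{thm:converse}. In each of them there is a closed form $\omega\in\DR^2B$ that is not bisymplectic, although every $\omega_V$ is symplectic.

\begin{example}[Without residual finite dimensionality]\label{ex:rfd}
Let $B$ be the Leavitt algebra, obtained from $\kk\langle x_1,x_2\rangle$ by universally inverting the row $(x_1\ \,x_2)$. It is nonzero and finitely generated, and $\diff B$ is free on $\du x_1$ and $\du x_2$. Every $B$-module $W$ satisfies $W\cong W^2$ as a vector space, so $\Rep(B,V)$ is empty for $V\neq0$. Take $\omega=0$.
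\end{example}

\begin{example}[Without finite generation]\label{ex:fg}
For $n\geq1$, put
\[
p_n=\sum_\pi\operatorname{sgn}(\pi)\,yx^{\pi(0)}yx^{\pi(1)}\cdots yx^{\pi(n)}y,\qquad u_n=1+x+p_n,
\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. Let $B\subseteq\kk\fps{x,y}$ be generated by $x$, $y$ and all the $u_n^{-1}$. It is residually finite dimensional. The two partial double derivations of $\kk\langle x,y\rangle$ extend continuously to power series, and they send $B$ into $B\otimes B$. Hence $\diff B$ is free on $\du x$ and $\du y$, and $B$ is smooth.

Let $\omega=\du\big((1+x)y\big)\,\du x$. With respect to these generators, $\omega^\flat_M$ is a triangular $2\times2$ matrix of operators on $M$, after reordering the basis. Its diagonal entries are, up to sign, the left and the right multiplication by $1+x$. By the Cayley--Hamilton theorem, $p_n$ vanishes on $n\times n$ matrices over any commutative algebra. So $1+x$ is invertible in every $\End(V)\otimes B_V$, and every $\omega_V$ is symplectic.

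If $\omega$ were bisymplectic, then $(1+x)^{-1}$ would be a polynomial in $x,y,u_1^{-1},\dots,u_N^{-1}$, for some $N$. Substituting generic matrices turns this identity of power series into an identity of rational functions. Thus $1+x$ would be invertible at every pair of matrices at which $u_1,\dots,u_N$ are invertible.

Now take for $x$ a diagonal matrix of size $N+2$ with distinct eigenvalues, the first of which is $-1$. For $n\leq N$, the entry $(p_n)_{11}$ is a nonzero polynomial in the entries of $y$, since the coefficient of $y_{12}y_{23}\cdots y_{n+2,1}$ is a Vandermonde determinant. The lowest term of $\det u_n$ in $y$ is a nonzero multiple of $(p_n)_{11}$. For a general $y$, the matrices $u_1,\dots,u_N$ are therefore invertible, while $1+x$ is not. This is a contradiction.
\end{example}

\begin{example}[Without smoothness]\label{ex:smooth}
Let $U=U(\mathfrak{sl}_2)$. It is known that all the schemes $\Rep(U,V)$ are smooth, by Whitehead's lemma, although $U$ is not (see \cite{AGV}). Let $B=T_U(\diff U)$, and write $\dot a\in B$ for the differential of $a\in U$. This algebra is finitely generated. It embeds in $T_U(U\otimes U)=U*\kk[z]$, which is residually finite dimensional because $U$ is. It is not smooth, since it retracts onto $U$ and $H^3(\mathfrak{sl}_2,\kk)\neq0$. By Theorem \ref{thm:fock}, neither (a) nor (b) holds for $B$.

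The scheme $\Rep(B,V)$ is the tangent bundle of $\Rep(U,V)$. Let $(a_i)$ and $(a^i)$ be dual bases of $\mathfrak{sl}_2$ for the Killing form, and consider the symmetric bilinear form
\[
(\theta,\theta')\longmapsto\sum_i\tr\big(\theta(a_i)\theta'(a^i)\big)
\]
on this bundle. At a $\kb$-point $W$, every tangent vector is an inner derivation $[-,T]$, for a unique $T$ in the sum $N$ of the nontrivial isotypic components of $\End_{\kb}(W)$. In these terms the bilinear form is $-\tr(T\,\mathrm{Cas}(T'))$, where $\mathrm{Cas}$ is the Casimir operator. It is non-degenerate, because $\mathrm{Cas}$ is invertible on $N$ and the trace form is non-degenerate on $N$.

We thus obtain an isomorphism from $\Rep(B,V)$ to the cotangent bundle of $\Rep(U,V)$. It pulls the Liouville form back to $\lambda_V$, where $\lambda=\sum_i\dot a_i\,\du a^i\in\DR^1B$. Hence $\omega=\du\lambda$ induces a symplectic form on every $\Rep(B,V)$.
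\end{example}

\end{document}
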